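\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textit{Proof}: }{\ $\blacksquare$\par\medskip}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

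\title{The exact Sobolev range in which the flow\\ of the LAE-$\alpha$ equation is canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs $(s,r)$, $s\ge 1$, for which the time $t$ map of the averaged Euler equations is canonical for the Lie-Poisson bracket, with velocities of class $H^s$ and functional derivatives of class $H^r$. On a compact $n$-manifold, with Dirichlet, Neumann, or mixed boundary conditions, the conditions are $s>n/2+1$, $r\le s$, $r\ge r_n$, and $s+2r\ge n/2+3$, the last two not both being equalities. Here $r_2=-1/2$ and $r_n=0$ for $n\ge3$. In this range no derivative is lost. We also show that the equations are ill posed in $H^{n/2+1}$ near every smooth solution.
\end{abstract}

\section{Introduction}

Since \cite{Arnold1966}, the equations of ideal fluids have been viewed as Lie-Poisson systems, and so their flows are expected to preserve a Poisson bracket. In Sobolev spaces even the meaning of this statement requires care. The spatial velocity depends continuously on its initial value, but differentiating with respect to that value costs a derivative. Thus the chain rule does not show that the pull back of a differentiable function by the flow is differentiable. In material representation the flow is smooth (\cite{EbMa1970}), and \cite{VaMa2005} used this fact to give a sense in which the Euler flow consists of Poisson maps.

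For the averaged Euler, or LAE-$\alpha$, equation of \cite{HoMaRa1998}, smoothness in material representation is due to \cite{MaRaSh2000} and \cite{Shkoller2000} and, for Neumann and mixed boundary conditions, to \cite{GBRa2005}. The last paper is our starting point. Let $\V^s$ be the space of divergence free $H^s$ vector fields on an $n$-manifold that satisfy the boundary conditions, let $s>n/2+1$, and let $\tF_t$ be the flow. Gay-Balmaz and Ratiu prove (Theorem 5.7 and Section 6) that
\begin{equation}\label{poisson}
\{f_1\circ\tF_t,f_2\circ\tF_t\}(u)=\{f_1,f_2\}(\tF_t(u))
\end{equation}
when $f_1,f_2$ are $C^k$ functions on $\V^s$ with functional derivatives in $\V^r$, where $k\geq1$ and $n/2+2<r\le s+k$, and when $u\in\V^{s+2k}$. So at least two derivatives are lost. We know of no later sharpening of this theorem.

Our aim is to find the exact range in which \eqref{poisson} holds without loss. Put
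\[
s_c:=\frac n2+1,\qquad r_2:=-\frac12,\qquad r_n:=0\quad(n\ge3).
\]
We call a pair $(s,r)$ {\bfi admissible\/} if
\begin{gather}
s>s_c,\qquad r\le s,\label{condA}\\
r\ge r_n,\qquad s+2r\ge \frac n2+3,\qquad\text{with at most one equality.}\label{condB}
\end{gather}
The main result, Theorem \ref{main}, says that \emph{the flow is canonical on the $C^1$ functions on $\V^s$ with continuous functional derivative in $\V^r$ if and only if $(s,r)$ is admissible.} For admissible pairs this class of functions is invariant under the flow, and \eqref{poisson} holds at every $u\in\V^s$ whose solution exists up to time $t$. For each $s>s_c$ the admissible values of $r$ include the whole interval $[1,s]$ and reach below the energy exponent $r=1$. Corollary \ref{nocontinuity} treats functions whose functional derivative is not assumed continuous, and contains the theorem quoted above.

The conditions have different origins. The bracket does not exist without \eqref{condB}. If $r>s$, the flow does not preserve the class of functions. The hardest case to exclude is $s\le s_c$. For it we show that every smooth initial velocity can be changed by an arbitrarily small amount in $H^{s_c}$ so that the particle map has an arbitrarily large derivative at a prescribed time (Theorem \ref{deformation}). This also gives norm inflation in $H^s$ for $2\le s\le s_c$ (Corollary \ref{inflation}), so for these $s$ the flow is not even continuous.

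Several ideas come from earlier work. The description of Jacobi fields by the adjoint action and the operator $K_u$ of Section 3 is that of \cite{EbMiPr2006} and \cite{MiPr2010}. The gain of half a derivative for $n=2$ is the cancellation in Jacobians studied by \cite{CLMS1993}. That large Lagrangian deformation produces norm inflation at $s=s_c$ was discovered for the Euler equations by \cite{BoLi2015}, who also use sums of dyadically rescaled data; see also \cite{ElJe2017} and, for the two dimensional Euler-Poincar\'e equations without the volume constraint, \cite{LuYiZh2026}. On a general manifold there are no symmetries to exploit. We use instead localized versions of the waves of \cite{CrCr1986}, which were adapted to $\alpha$-models in \cite{FaHo2003}. Such waves have been superposed at successive scales in \cite{FaHo2004} and \cite{CoMZ2023}.

Section 2 collects the facts we need about the function spaces and about smooth solutions. Section 3 finds the domain of the bracket. Section 4 proves that the flow is canonical for admissible pairs. Section 5 constructs the solutions with large deformation, and Section 6 excludes all other pairs.

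\medskip

We now fix the setting. Let $(M,g)$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $n\ge2$, with volume form $\mu$ and outward unit normal $\nu$. We regard $M$ as a domain in a closed oriented Riemannian $n$-manifold $\tM$. The boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each a union of connected components. Either may be empty, so all three boundary conditions, and closed manifolds, are treated together. Fix $\alpha>0$ and set
\[
\langle u,v\rangle_0:=\int_Mg(u,v)\mu,\qquad
\langle u,v\rangle_1:=\langle u,v\rangle_0+2\alpha^2\int_M\overline g(\Def u,\Def v)\mu,
\]
where $\Def u$ is the symmetric part of $\nabla u$ and $\overline g$ is the induced metric on tensors. By Korn's inequality, $\langle\,,\rangle_1$ defines the $H^1$ topology. With $\Delta=-(d\delta+\delta d)$ acting on vector fields, let
\[
L:=1-\alpha^2(\Delta+2\operatorname{Ric}+\grad\dv),\qquad
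Bu:=(\Def(u)\nu)^{tan}\big|_{\Gamma_N}.
\]
We write $[u,v]=\nabla_uv-\nabla_vu$. The symbols $\eta_*$ and $\eta^*$ denote push forward and pull back by a diffeomorphism $\eta$.

\section{Function spaces and solutions of the LAE-$\alpha$ equation}

The {\bfi energy space\/} is
\[
\V^1:=\{u\in H^1\mid \dv u=0,\ g(u,\nu)=0\text{ on }\partial M,\ u=0\text{ on }\Gamma_D\}.
\]
For $2\le\sigma\le\infty$ let $\V^\sigma:=\{u\in\V^1\cap H^\sigma\mid Bu=0\}$. This is the space $\V^\sigma_{\mu,mix}$ of \cite{GBRa2005}, and $\V^\infty$ is a Lie algebra. For $1<\sigma<2$ we define $\V^\sigma:=[\V^1,\V^2]_{\sigma-1}$ by complex interpolation. For $\sigma<1$ we define $\V^\sigma$ to be the dual of $\V^{2-\sigma}$, the pairing being the extension of $\langle\,,\rangle_1$. The norm of $\V^\sigma$ is denoted by $\|\cdot\|_\sigma$, with $\|u\|_1^2=\langle u,u\rangle_1$.

Green's formula gives
\begin{equation}\label{green}
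\langle u,\phi\rangle_1=\langle Lu,\phi\rangle_0\qquad\text{if }u\in H^2,\ Bu=0,\ \phi\in\V^1.
\end{equation}
For a one-form $m$, define $\St m\in\V^1$ by
\[
\langle\St m,\phi\rangle_1=\int_Mm(\phi)\mu\qquad\text{for all }\phi\in\V^1.
\]
Thus $u=\St m$ solves the Stokes problem $(Lu)^\flat+dp=m$, $Bu=0$, and the kernel of $\St$ consists of the exact forms. This boundary value problem is elliptic and its velocity is unique. We use the resulting standard estimates (\cite{ADN1964}; see \cite{Shkoller2000} for this problem). First, the maps
\begin{equation}\label{stokes}
\St:H^{\sigma-2}\to\V^\sigma\quad(\sigma\ge2),\qquad
\St:W^{j,p}\to W^{j+2,p}\quad(j\ge0,\ 1<p<\infty)
\end{equation}
are bounded. Second, for $\sigma\ge 2$, a smooth function $p$, and a smooth field $c$ vanishing on $\Gamma_D$,
\begin{equation}\label{adn}
\begin{split}
\|c\|_{H^\sigma}\le C\big(&\|Lc+\grad p\|_{H^{\sigma-2}}+\|\dv c\|_{H^{\sigma-1}}\\
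&+\|g(c,\nu)\|_{H^{\sigma-1/2}(\Gamma_N)}+\|Bc\|_{H^{\sigma-3/2}(\Gamma_N)}\big).
\end{split}
\end{equation}

\begin{lemma}\label{spaces}
$(1)$ If $\sigma\le0$ and $\tilde v$ is the extension of $v\in\V^1$ by zero, then
\[
\|v\|_\sigma\simeq\sup\Big\{\int_My(v)\mu\ \Big|\ \|y\|_{H^{-\sigma}(M)}\le1\Big\}\simeq\|\tilde v\|_{H^\sigma(\tM)}.
\]
$(2)$ For $0<\theta<1$ and $s\ge2$ we have $[\V^0,\V^1]_\theta=\V^\theta$ and $[\V^1,\V^s]_\theta=\V^{1+\theta(s-1)}$. The inclusion $\V^1\subset\V^\theta$ is compact, and $\V^\sigma\subset H^\sigma$ for $\sigma\ge0$.\\
$(3)$ $\V^\infty$ is dense in every $\V^\sigma$. On fields of $\V^\infty$ supported in a fixed compact subset of the interior of $M$, the norms of $\V^\sigma$ and $H^\sigma(\tM)$ are equivalent.
\end{lemma}

\begin{proof}
(1) Use $\langle v,z\rangle_1=\int(Lz)^\flat(v)\mu$ for $z\in\V^{2-\sigma}$, and $\int y(v)\mu=\langle v,\St y\rangle_1$, together with \eqref{stokes}.

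(2) By (1), $\V^0$ is the $L^2$ closure of $\V^1$. The self-adjoint operator $A$ on $\V^0$ defined by the form $\langle\,,\rangle_1$ has domain $\V^2$ and compact resolvent. Hence $\V^\sigma$ is the domain of $A^{\sigma/2}$ for $0\le\sigma\le2$. This gives everything except the second interpolation identity.

The boundary operator $B$ is normal, that is, the coefficient of the normal derivative in it is surjective. By \cite{Seeley1972}, the following spaces $X^\sigma$, $\sigma\geq0$, then form a complex interpolation scale: $X^\sigma=H^\sigma$ for $\sigma<3/2$, $X^\sigma=\{u\in H^\sigma\mid Bu=0\}$ for $\sigma>3/2$, and a subspace $X^{3/2}$ of $H^{3/2}$ defined by an integral condition near $\Gamma_N$. The $\langle\,,\rangle_1$-orthogonal projection of $X^1$ onto $\V^1$ equals $u\mapsto\St(Lu)^\flat$ on $X^2$, by \eqref{green}. So it projects $X^\sigma$ onto $\V^\sigma$ for all $\sigma\ge2$, and its ranges on the $X^\sigma$, $\sigma\ge1$, form an interpolation scale.

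(3) For $\sigma\ge2$, density follows by approximating $Lu$ in $u=\St(Lu)^\flat$. For $\sigma<2$ it then follows by interpolation and duality. The equivalence of norms follows from (1) if $\sigma\le0$, and from the description of $X^\sigma$ if $\sigma\ge1$. If $0<\sigma<1$, use (2) and the bound $|\langle v,z\rangle_1|=|\langle Lv,z\rangle_0|\le C\|v\|_{H^\sigma}\|z\|_{H^{2-\sigma}}$.
\end{proof}

For $s>s_c$ let $\D^s$ be the group of volume preserving $H^s$ diffeomorphisms $\eta$ of $M$ that fix $\Gamma_D$ pointwise and satisfy $(T\eta\circ\nu)^{tan}=0$ on $\Gamma_N$. We take the following from \cite{Shkoller2000} and \cite[Theorem 2.6 and Section 6]{GBRa2005}.

\begin{theorem}\label{spray}
Let $s>s_c$. The group $\D^s$ is a smooth submanifold of $H^s(M,\tM)$ with $T_e\D^s=\V^s$. The right invariant metric defined by $\langle\,,\rangle_1$ has a $C^\infty$ geodesic spray. A curve $\eta_t$ is a geodesic if and only if $u=\dot\eta_t\circ\eta_t^{-1}$ solves the LAE-$\alpha$ equation.
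\end{theorem}

For classical solutions the equation says that $\partial_tm+\pounds_um$ is exact, where $m=(Lu)^\flat$. Equivalently,
\begin{equation}\label{LAE}
\langle\partial_tu,\phi\rangle_1=\langle u,[u,\phi]\rangle_1\qquad\text{for all }\phi\in\V^\infty.
\end{equation}
Let $F_t$ be the flow of the spray, let $U^s_t\subset\V^s$ be the open set of initial velocities whose geodesic exists up to time $t$, and let $\tF_t:=\pi_R\circ F_t$ on $U^s_t$, where $\pi_R(u_\eta)=u_\eta\circ\eta^{-1}$. The map $\pi_R$ is continuous from $T\D^s$ to $\V^s$ and $C^1$ from $T\D^{s+1}$ to $\V^s$. Hence $\tF_t(u)$ is continuous in $(t,u)$, the map $\tF_t:U^s_t\to U^s_{-t}$ is a homeomorphism, and $\tF_t:U^{s+1}_t\to\V^s$ is $C^1$. The {\bfi particle map\/} $\eta_t$ of a solution is its geodesic with $\eta_0=\mathrm{id}$.

\begin{lemma}\label{smooth}
Let $u_0=\St m_0$ with $m_0$ smooth. The solution with initial value $u_0$ is smooth, its interval of existence does not depend on $s>s_c$, and it can be continued as long as $\|u(t)\|_{C^1}$ stays bounded. Moreover, for $\phi\in\V^\infty$,
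\begin{equation}\label{momentum}
u(t)=\St(\eta_{t*}m_0),\qquad \langle u(t),\eta_{t*}\phi\rangle_1=\langle u_0,\phi\rangle_1 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the solution in $\V^k$ for a large $k$. The form $(Lu(t))^\flat-\eta_{t*}m_0$ is exact, which gives \eqref{momentum}. Suppose $\|u\|_{C^1}$ is bounded on a bounded time interval, and fix $p>n$. Then $T\eta_t^{\pm1}$ is bounded, so $u$ is bounded in $W^{2,p}$ by \eqref{momentum} and \eqref{stokes}. If $u$ is bounded in $W^{j,p}$, $j\ge2$, then so are its flow $\eta_t$ and $\eta_t^{-1}$. Hence $\eta_{t*}m_0$ is bounded in $W^{j-1,p}$, and $u$ in $W^{j+1,p}$. So all Sobolev norms of $u$ are bounded. By homogeneity of the spray, a solution in $\V^k$ extends from time $t$ for a time at least $c/\|u(t)\|_k$. This proves the continuation criterion. Independence of $s$ follows from it, from uniqueness, and from $\V^s\subset C^1$.
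\end{proof}

\begin{lemma}
For $z,\phi\in\V^\infty$ we have
\begin{equation}\label{quadratic}
\langle z,[z,\phi]\rangle_1=2\alpha^2\int_M\overline g(\Def z,\nabla\phi\cdot\nabla z-\nabla z\cdot\nabla\phi)\mu+O(\|\phi\|_{C^2}\|z\|_0\|z\|_1).
\end{equation}
If $u,\bar u$ are smooth solutions on $[0,T]$, then
\begin{equation}\label{stability}
\|u(t)-\bar u(t)\|_1\le\exp\Big(C\int_0^T\|\bar u\|_{C^2}\Big)\|u(0)-\bar u(0)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Pointwise,
\[
\nabla[z,\phi]=\nabla\phi\cdot\nabla z-\nabla z\cdot\nabla\phi-\nabla_\phi\nabla z+O(\|\phi\|_{C^2}|z|).
\]
The function $\overline g(\Def z,\nabla_\phi\nabla z)=\frac12\pounds_\phi|\Def z|^2$ has integral zero, which proves \eqref{quadratic}. By \eqref{LAE}, the difference $z=u-\bar u$ satisfies
\begin{equation}\label{difference}
\langle\partial_tz,\phi\rangle_1=\langle z,[\bar u,\phi]\rangle_1+\langle\bar u,[z,\phi]\rangle_1+\langle z,[z,\phi]\rangle_1 .
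\end{equation}
Take $\phi=z$ and apply \eqref{quadratic} and Gronwall's inequality.
\end{proof}

Finally we introduce our test fields. Fix an interior point $x_0$ and a chart centered at $x_0$ in which $\mu=dx$ and $g(x_0)$ is the identity matrix. Let $\xi,b\in\R^n$ be orthogonal unit vectors, and let $\chi$ be a smooth function with compact support in the chart. With $\psi=\lambda^{-1}\chi\sin(\lambda\xi\cdot x)$, define the {\bfi wave packet\/}
\begin{equation}\label{packet}
v_\lambda:=(\xi\cdot\partial\psi)\,b-(b\cdot\partial\psi)\,\xi=\chi\cos(\lambda\xi\cdot x)\,b+O(\lambda^{-1}).
\end{equation}
It belongs to $\V^\infty$. Define the norm of $H^\sigma(\tM)$ by the operator $(1+\nabla^*\nabla)^{\sigma/2}$. Evaluating its principal symbol gives, for every real $\sigma$ and every smooth volume preserving diffeomorphism $\eta$,
\begin{equation}\label{symbol}
\lim_{\lambda\to\infty}\lambda^{-2\sigma}\|\eta_*v_\lambda\|^2_{H^\sigma}
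=\frac12\int\chi^2\,(b\cdot Gb)\,(\xi\cdot G^{-1}\xi)^\sigma\,dx,
\end{equation}
where $G(x)$ is the matrix of $\eta^*g$.

\section{The domain of the Lie-Poisson bracket}

For $u,v,w\in\V^\infty$ and $m=(Lu)^\flat$, put
\begin{equation}\label{omega}
\omega_u(v,w):=\langle u,[v,w]\rangle_1=-\int_Mdm(v,w)\,\mu .
\end{equation}
The second equality follows from \eqref{green} and the identity $m([v,w])=v(m(w))-w(m(v))-dm(v,w)$, because $v$ and $w$ are divergence free and tangent to the boundary.

\begin{definition}
For an open set $O\subset\V^s$, let $\K_r(O)$ be the set of $f\in C^1(O)$ for which there is a continuous map $\delta f:O\to\V^r$ with $Df(u)z=\langle z,\delta f(u)\rangle_1$ for all $z\in\V^\infty$. If $\omega$ extends continuously to $\V^s\times\V^r\times\V^r$, the {\bfi Lie-Poisson bracket\/} of $f_1,f_2\in\K_r(O)$ is the continuous function
\[
\{f_1,f_2\}(u):=\omega_u(\delta f_2(u),\delta f_1(u)).
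\]
\end{definition}

For $s,r>s_c$ and $O=\V^s$ these are the class $\K^0_{s,r}$ and the bracket $\{\,,\}^1_+$ of \cite{GBRa2005}. As there, the class is not claimed to be closed under the bracket.

\begin{proposition}\label{bounded}
If $s>s_c$ and \eqref{condB} holds, then
\[
|\omega_u(v,w)|\le C\|u\|_s\|v\|_r\|w\|_r .
\]
\end{proposition}

\begin{proof}
Since $s>s_c$, condition \eqref{condB} holds for some exponent below $1$. So we may assume $r<1$.

\emph{The case $r>0$, $s\ge3$.} We have $\V^r\subset L^{2n/(n-2r)}$. Also $H^{s-3}\subset L^{n/(2r)}$, since $s-3\ge\max(0,n/2-2r)$. Apply H\"older's inequality to \eqref{omega}.

\emph{The case $r=0$, $n\ge3$.} Here $s>n/2+3$, so $\|dm\|_{L^\infty}\le C\|u\|_s$.

\emph{The case $s<3$.} Then $n\le3$, and we may lower $r$ so that $2r-n/2=3-s$. Since $n/4<r<n/2$, multiplication is bounded from $H^r\times H^r$ to $H^{3-s}$. Extending $u$ to $\tM$ extends $dm$ to an element of $H^{s-3}(\tM)$. So it suffices to bound in $H^{3-s}(\tM)$ the extension of $v\wedge w$ by zero. If $n=3$, then $3-s<1/2$, and extension by zero is bounded on $H^{3-s}$. If $n=2$, use a collar of $\partial M$ with an orthonormal frame $\tau,\nu$. There $v\wedge w=(v^\tau w^\nu-v^\nu w^\tau)\,\tau\wedge\nu$. The component $v^\nu$ vanishes on $\partial M$. Hence, after a cutoff to the collar, its extension by zero is bounded from $\V^0$ to $L^2(\tM)$ and from $\V^1$ to $H^1(\tM)$, and so from $\V^r$ to $H^r(\tM)$. Extend $v^\nu,w^\nu$ in this way, extend $v^\tau,w^\tau$ by any bounded extension operator, and multiply.

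\emph{The case $r\le0$, $n=2$.} Write $dm=q\mu$ and extend $q$ to $H^{s-3}(\tM)$. The extensions $\tilde v,\tilde w$ by zero are divergence free on $\tM$, and
\[
\omega_u(v,w)=-\int_{\tM}q\;\mathbf i_{\tilde v}\mu\wedge\mathbf i_{\tilde w}\mu .
\]
By the Hodge decomposition and Lemma \ref{spaces}(1), on a coordinate disc the closed form $\mathbf i_{\tilde v}\mu$ has a primitive with $H^{r+1}$ norm at most $C\|v\|_r$, and likewise for $w$. Using a partition of unity, we are reduced to bounding
\[
I=\int_{\R^2}a_1\,da_2\wedge da_3\qquad\text{on }H^{s-3}\times H^{r+1}\times H^{r+1}.
\]
Take inhomogeneous Littlewood-Paley decompositions of the three functions. A triple of pieces contributes only if its two highest frequencies are comparable, say to $2^h$. Let $2^l$ be the lowest frequency. The form $I$ is alternating, so we may leave one of the high frequency pieces undifferentiated. By Bernstein's inequality the contribution is at most $C2^h2^{2l}$ times the product of the three $L^2$ norms. Let $\sigma\in\{r+1,s-3\}$ be the Sobolev exponent of the low frequency factor, and let $\Sigma=s+2r-1\ge3$ be the sum of the three exponents. By the Cauchy-Schwarz inequality in $h$, it suffices that
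\[
\sup_{h\ge0}\ 2^{(1-\Sigma+\sigma)h}\sum_{0\le l\le h}2^{(2-\sigma)l}<\infty .
\]
If $\sigma<2$ this follows from $\Sigma\ge3$. If $\sigma\ge2$, then $\sigma=s-3$ and $1-\Sigma+\sigma=-1-2r\le0$, which suffices for $\sigma>2$. If $\sigma=2$, then $s=5$, and \eqref{condB} gives $-1-2r<0$.
\end{proof}

\begin{proposition}\label{unbounded}
Let $s\ge1$ and $r\in\R$. If $\omega$ extends continuously to $\V^s\times\V^r\times\V^r$, then \eqref{condB} holds.
\end{proposition}

\begin{proof}
Let $v_\lambda$ be the packet \eqref{packet} with $\xi=e_1$, $b=e_2$. If $n\ge3$, let $w_\lambda$ be the packet with $\xi=e_1$, $b=e_3$, and put $Eu:=-dm(\partial_2,\partial_3)$. If $n=2$, define $w_\lambda$ like $v_\lambda$, with $\cos$ in place of $\sin$ in $\psi$, and put $Eu:=\partial_2q$, where $dm=q\mu$. In the latter case $\mu(v_\lambda,w_\lambda)=\lambda^{-1}\chi\,\partial_2\chi$. In both cases \eqref{omega} gives, for $u\in\V^\infty$,
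\[
\lambda^{-2r_n}\omega_u(v_\lambda,w_\lambda)\longrightarrow\frac12\int\chi^2Eu\,dx .
\]
The differential operator $E$ has order $3-2r_n$. Let $U$ be a smooth divergence free field on $\R^n$ with compact support, equal near $0$ to $(x^2)^3\partial_3$ if $n\ge3$, and to $(x^2)^4\partial_1$ if $n=2$. For $u_\kappa:=\kappa^{2r_n-3}U(\kappa x)$, the number $Eu_\kappa(0)$ has a nonzero limit as $\kappa\to\infty$. In particular $E$ does not vanish on $\V^\infty$.

By \eqref{symbol}, $\limsup\lambda^{-2r}\|v_\lambda\|_r\|w_\lambda\|_r\le C\int\chi^2$. Hence $r\ge r_n$. If $r=r_n$, concentrating $\chi$ at $0$ gives $|Eu(0)|\le C\|u\|_s$. This is impossible for $s=n/2+3-2r_n$, because then $u_\kappa$ tends weakly to zero in $\V^s$.

Finally, take smooth compactly supported divergence free fields $V,W$ on $\R^n$ with $[V,W]\ne0$. Put $v=V(\lambda x)$, $w=W(\lambda x)$, and $u=[V,W](\lambda x)$. Then $\omega_u(v,w)=\lambda\|u\|_1^2\simeq\lambda^{3-n}$. Since $r>-n/2$, we have $\|u\|_s\|v\|_r\|w\|_r\le C\lambda^{s+2r-3n/2}$. Thus $s+2r\ge n/2+3$.
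\end{proof}

If $(s,\rho)$ is admissible, Proposition \ref{bounded} defines a bounded bilinear map
\begin{equation}\label{Kdef}
\V^s\times\V^\rho\ni(u,v)\longmapsto K_uv\in\V^{2-\rho},\qquad\langle K_uv,w\rangle_1=\omega_u(v,w).
\end{equation}
For smooth fields, $K_uv=-\St(\mathbf i_vdm)\in\V^\infty$, and equation \eqref{LAE} reads $\partial_tu=K_uu$. The next lemma isolates the part of $K_uv$ that is less regular than $u$.

\begin{lemma}\label{cancel}
If $s>s_c$ and $u,v\in\V^\infty$, then $\|K_uv+\nabla_vu\|_{H^s}\le C\|u\|_s\|v\|_s$.
\end{lemma}

\begin{proof}
Let $c=K_uv+\nabla_vu$. We have $\mathbf i_vdm=\nabla_vm+m(\nabla_\cdot v)-d(m(v))$. So, for some function $p$,
\[
Lc+\grad p=[L,\nabla_v]u-(\nabla v)^t\cdot Lu,\qquad
\dv c=\operatorname{Tr}(\nabla u\cdot\nabla v)+\operatorname{Ricci}(u,v).
\]
The first right hand side is a sum of products of $\nabla^iu$ and $\nabla^jv$ with smooth coefficients, where $i,j\le2$ and $i+j\le3$. Since $s-1>n/2$, the space $H^{s-1}$ is an algebra and acts on $H^{s-2}$ by multiplication. So the two right hand sides are bounded by $C\|u\|_s\|v\|_s$ in $H^{s-2}$ and $H^{s-1}$, respectively.

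On $\Gamma_D$ we have $c=0$. On $\Gamma_N$ we have $g(c,\nu)=-g(u,\nabla_v\nu)$, the trace of a product of $H^s$ functions. Extend $B$ to a first order operator on the vector fields of $M$. As $Bu=0$ on $\Gamma_N$ and $v$ is tangent to it, $Bc=[B,\nabla_v]u$ on $\Gamma_N$. This expression contains at most one derivative of each of $u$ and $v$, so it is the trace of a field with $H^{s-1}$ norm at most $C\|u\|_s\|v\|_s$. Now apply \eqref{adn}.
\end{proof}

\section{Poisson properties of the flow of LAE-$\alpha$}

We shall see that functional derivatives are transported along a solution $u(t)=\tF_t(u_0)$ by the linear equation
\begin{equation}\label{transport}
\partial_tv+[u,v]=K_uv .
\end{equation}
We solve it in two ways: as an ordinary differential equation in spaces of low regularity, and by Jacobi fields in $\V^s$.

Let $(s,\rho)$ be admissible with $\rho\le1$. The action $(\eta,v)\mapsto\eta_*v$ is continuous from $\D^s\times\V^\rho$ to $\V^\rho$. Indeed, for $\rho=0,1$ this holds because $\D^s\subset C^1$, because $H^{s-1}$ acts on $L^2$ and $H^1$ by multiplication, and because $\eta_*$ preserves the conditions defining $\V^1$. For the same reasons $\eta^*$ is bounded on one-forms of class $H^\sigma$, $0\le\sigma\le1$, locally uniformly in $\eta$. Local bounds for $\eta_*$ on $\V^\rho$ now follow by interpolation if $0<\rho<1$, and from Lemma \ref{spaces}(1) and $\int y(\eta_*v)\mu=\int(\eta^*y)(v)\mu$ if $\rho<0$. Continuity follows by density.

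Since $\V^{2-\rho}\subset\V^\rho$, the operators $\eta_t^*K_{u(t)}\eta_{t*}$ on $\V^\rho$ are locally bounded and strongly continuous in $(t,u_0)$, $u_0\in U^s_t$. So Picard iteration gives a unique solution of
\begin{equation}\label{ode}
\dot y=\eta_t^*K_{u(t)}\eta_{t*}\,y,\qquad y(0)=v_0\in\V^\rho,
\end{equation}
and it is continuous in $(t,u_0,v_0)$. We define
\[
W_t(u_0)v_0:=\eta_{t*}y(t).
\]
By uniqueness the definition is consistent for different $s$ and $\rho$. For smooth fields, \eqref{ode} is equivalent to \eqref{transport} with $v=\eta_{t*}y$.

For $u,v\in\V^s$ let
\[
X(u,v):=\operatorname{Hor}_u(v)+\operatorname{Ver}_u(K_uv+\nabla_vu),
\]
where the horizontal and vertical lifts are taken pointwise, for the Levi-Civita connection of $M$. By Lemma \ref{cancel}, $X$ is a continuous map from $\V^s\times\V^s$ to $TH^s(M,T\tM)$. Let $\pi:T\D^s\to\D^s$ be the bundle projection.

\begin{lemma}\label{jacobi}
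Let $u_0\in U^s_t\cap\V^\infty$, let $v_0,w_0,z_0\in\V^\infty$, and write $W_t=W_t(u_0)$. Then $W_tv_0\in\V^\infty$, the vector $X(u_0,v_0)$ is tangent to $T\D^s$, and
\begin{align}
W_tv_0&=\pi_R\big(T(\pi\circ F_t)\,X(u_0,v_0)\big),\label{Wjacobi}\\
\langle D\tF_t(u_0)z_0,W_tv_0\rangle_1&=\langle z_0,v_0\rangle_1,\label{Wdual}\\
\omega_{\tF_t(u_0)}(W_tv_0,W_tw_0)&=\omega_{u_0}(v_0,w_0).\label{Womega}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi_\theta$ be the flow of $v_0$, and let $\eta^\theta_t$ be the geodesic with initial velocity $(u_0+\theta K_{u_0}v_0)\circ\varphi_\theta$. The derivative of this initial velocity at $\theta=0$ is $X(u_0,v_0)$, which is therefore tangent to $T\D^s$. By Theorem \ref{spray} and Lemma \ref{smooth}, $\eta^\theta_t(x)$ is smooth in all variables for small $\theta$. Its spatial velocity is $u^\theta(t)=\tF_t(u_0+\theta K_{u_0}v_0)$. At $\theta=0$ put
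\[
v(t):=\partial_\theta\eta^\theta_t\circ\eta_t^{-1},\qquad z(t):=\partial_\theta u^\theta(t)=D\tF_t(u_0)K_{u_0}v_0 .
\]
Both lie in $\V^\infty$, and $v(t)$ is the right hand side of \eqref{Wjacobi}. Equality of mixed partial derivatives gives $z=\partial_tv+[u,v]$.

By \eqref{momentum}, $\langle u^\theta(t),\eta^\theta_{t*}\phi\rangle_1$ is independent of $t$ for $\phi\in\V^\infty$. Its derivative at $\theta=0$ is
\[
\langle z,\eta_{t*}\phi\rangle_1-\langle u,[v,\eta_{t*}\phi]\rangle_1=\langle z-K_uv,\eta_{t*}\phi\rangle_1,
\]
and this vanishes at $t=0$. Hence $z=K_uv$ for all $t$. So $v$ solves \eqref{transport}, which proves \eqref{Wjacobi} and also
\begin{equation}\label{intertwine}
D\tF_t(u_0)K_{u_0}v_0=K_{u(t)}W_tv_0 .
\end{equation}
Now let $z(t)=D\tF_t(u_0)z_0$ with $z_0$ arbitrary. Linearizing \eqref{LAE} and using \eqref{transport}, we get
\[
\frac d{dt}\langle z,v\rangle_1=\langle z,[u,v]\rangle_1+\omega_u(z,v)+\omega_u(v,z)-\langle z,[u,v]\rangle_1=0 .
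\]
This is \eqref{Wdual}. To obtain \eqref{Womega}, pair \eqref{intertwine} with $W_tw_0$ and use \eqref{Wdual}.
\end{proof}

\begin{proposition}\label{cocycle}
Let $(s,r)$ be admissible. The map $(u,v)\mapsto W_t(u)v$ is continuous from $U^s_t\times\V^r$ to $\V^r$. The operator $W_t(u)$ is invertible, with inverse $W_{-t}(\tF_t(u))$, and \eqref{Womega} holds for all $u_0\in U^s_t$ and $v_0,w_0\in\V^r$.
\end{proposition}

\begin{proof}
Continuity for $r\le1$ was shown above; note that $(s,1)$ is admissible. Next, $T\D^s$ is a submanifold of $H^s(M,T\tM)$, so its tangent bundle is closed in the restriction to $T\D^s$ of the ambient tangent bundle. By density, $X$ is a continuous map from $\V^s\times\V^s$ to $TT\D^s$. By Theorem \ref{spray}, the right hand side of \eqref{Wjacobi} is then continuous from $U^s_t\times\V^s$ to $\V^s$. Both sides are continuous with values in $\V^1$ and agree on smooth fields, so they agree everywhere. This proves continuity for $r=s$.

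For $1<r<s$, Lemma \ref{spaces}(2) shows that the norm of $W_t(u)$ on $\V^r$ is locally bounded in $u$. Continuity follows since $\V^s$ is dense in $\V^r$. The formula for the inverse holds on smooth fields by uniqueness for \eqref{transport}. Both it and \eqref{Womega} extend by continuity.
\end{proof}

\begin{theorem}[$\tF_t$ is a Poisson map, without loss of derivatives]\label{positive}
Let $(s,r)$ be admissible, let $O\subset\V^s$ be open, and let $O':=\{u\in U^s_t\mid\tF_t(u)\in O\}$.\\
$(1)$ If $f\in\K_r(O)$, then $f\circ\tF_t\in\K_r(O')$ and
\begin{equation}\label{chain}
\delta(f\circ\tF_t)(u)=W_t(u)^{-1}\delta f(\tF_t(u)).
\end{equation}
$(2)$ Identity \eqref{poisson} holds for all $f_1,f_2\in\K_r(O)$ and all $u\in O'$.\\
$(3)$ The Hamiltonian $h(u)=\frac12\langle u,u\rangle_1$ belongs to $\K_r(\V^s)$. Every solution $u(t)$ in $O$ satisfies $\frac d{dt}f(u(t))=\{f,h\}(u(t))$ for all $f\in\K_r(O)$.
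\end{theorem}

\begin{proof}
(1) Denote the right hand side of \eqref{chain} by $\gamma(u)$. By Proposition \ref{cocycle}, $\gamma:O'\to\V^r$ is continuous. Let $u$ and $u+z$ be smooth fields in a ball contained in $O'$. The curve $\theta\mapsto\tF_t(u+\theta z)$ is $C^1$ in $\V^s$, because by Lemma \ref{smooth} the segment lies in $U^{s+1}_t$. Identity \eqref{Wdual} extends by density to $v_0\in\V^r$. Therefore
\[
f(\tF_t(u+z))-f(\tF_t(u))=\int_0^1\langle z,\gamma(u+\theta z)\rangle_1\,d\theta .
\]
Admissibility implies $s+r>2$, so the pairing is continuous on $\V^s\times\V^r$. Hence both sides are continuous in $(u,z)\in\V^s\times\V^s$, and the formula holds throughout the ball. It shows that $f\circ\tF_t$ is $C^1$ with functional derivative $\gamma$.

(2) Combine \eqref{chain} with \eqref{Womega}.

(3) We have $\delta h(u)=u$ and $r\le s$. For smooth solutions the equation follows from \eqref{LAE}. Its integrated form passes to the limit by continuity of the flow and of $\{f,h\}$.
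\end{proof}

In \cite[Theorem 5.7]{GBRa2005} the functional derivatives are only required to exist. The next statement covers such functions.

\begin{corollary}\label{nocontinuity}
Let $s>s_c$, and let $f_1,f_2\in C^1(\V^s)$ have a functional derivative in $\V^1$ at every point.\\
$(1)$ The functions $f_i\circ\tF_t$ are $C^1$ on $U^{s+1}_t$, have functional derivatives in $\V^1$, and satisfy \eqref{poisson} at every point of $U^{s+1}_t$.\\
$(2)$ The same is true, in the topology of $\V^s$, on an open dense subset of $U^s_t$.
\end{corollary}

\begin{proof}
(1) Since $\tF_t:U^{s+1}_t\to\V^s$ is $C^1$, identity \eqref{Wdual} extends to $u_0\in U^{s+1}_t$ and $v_0\in\V^1$. The chain rule gives \eqref{chain}, and Proposition \ref{cocycle} with $r=1$ gives \eqref{poisson}.

(2) The function $\|\delta f_1\|_1+\|\delta f_2\|_1$ is finite and lower semicontinuous. By Baire's theorem it is locally bounded on an open dense set $O$. There $\delta f_i$ is weakly continuous into $\V^1$, hence continuous into $\V^\rho$ for $\rho<1$. Apply Theorem \ref{positive} with $\rho$ close to $1$, and recall that $\tF_t$ is a homeomorphism. By \eqref{chain}, the functional derivatives lie in $\V^1$.
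\end{proof}

\section{Lagrangian deformation in the critical space}

Fix $T>0$. For a smooth solution $u$ on $[0,T]$, let $G[u](t)$ be the matrix of $(\eta_t^*g)(x_0)$ in the chart of Section 2. It is positive definite with determinant one. We shall change the path $G[u]$ in many small steps, each made by a perturbation concentrated at a much smaller scale than the previous one. The changes of $G[u]$ will add up linearly, whereas the perturbations will be almost orthogonal in $\V^{s_c}$.

We begin with an estimate for concentrated momenta. Suppose that $\lambda\ge1$, that $|m|\le a\lambda$, and that the support of $m$ has volume at most $V\lambda^{-n}$. Then
\begin{equation}\label{concentrated}
\|\St m\|_{W^{2,p}}\le C_pa\lambda^{1-n/p},\qquad
\|\St m\|_{C^0}+\|\St m\|_1\le Ca\lambda^{-1/2},\qquad
\|\St m\|_{C^1}\le Ca,
\end{equation}
for $1<p<\infty$, with constants that depend on $V$ but not on $\lambda$. The first bound is \eqref{stokes}. The second follows from it with $p=2n/3$. For the third, apply Morrey's inequality on balls of radius comparable to $1/\lambda$, and the embedding $W^{1,2n/3}\subset L^{2n}$, to get
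\[
\|v\|_{C^1}\le C\big(\lambda^{1/2}\|v\|_{W^{2,2n/3}}+\lambda^{-1/2}\|v\|_{W^{2,2n}}\big).
\]

Let $\beta$ be a smooth one-form on $\R^n$ with compact support, regarded as a column vector, and put $m_\lambda:=\lambda\beta_i(\lambda x)\,dx^i$. For a positive definite matrix $G$ and $\xi\ne0$, define
\[
P_G(\xi):=\frac{G^{-1}}{\xi\cdot G^{-1}\xi}-\frac{G^{-1}\xi\,\xi^{\top}G^{-1}}{(\xi\cdot G^{-1}\xi)^2},\qquad
N_\beta(G):=\frac{1}{(2\pi)^n\alpha^2}\int_{\R^n}iP_G(\xi)\widehat\beta(\xi)\,\xi^{\top}d\xi .
\]
The integrand is $O(|\xi|^{-1})$ at the origin, so the integral converges. The matrix $N_\beta(G)$ is $DY(0)$, where $Y$ is the solution, obtained by Fourier transformation and defined up to a constant, of the flat Stokes problem
\begin{equation}\label{flat}
-\alpha^2G\,\Delta_GY+dp=\beta,\qquad\dv Y=0,\qquad \Delta_G:=(G^{-1})^{ij}\partial_i\partial_j .
\end{equation}
The derivative $DY$ is the convolution of $\beta$ with a kernel homogeneous of degree $1-n$. In particular $DY\in L^{2n}$.

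\begin{lemma}\label{blowup}
Consider volume preserving charts that converge smoothly, as $\lambda\to\infty$, to a chart centered at an interior point where the metric has matrix $G$. Define $m_\lambda$ and $v^\lambda=\St m_\lambda$ in the chart with index $\lambda$. Then $Dv^\lambda(0)\to N_\beta(G)$.
\end{lemma}

\begin{proof}
Put $Y_\lambda(x)=\lambda\big(v^\lambda(x/\lambda)-v^\lambda(0)\big)$. These fields are defined on balls that exhaust $\R^n$. By \eqref{concentrated} with $p=2n/3$ and $p=2n$, both $DY_\lambda$ and $D^2Y_\lambda$ are bounded in $L^{2n}$. So every subsequence has a further subsequence that converges in $C^1_{loc}$, and weakly in $W^{2,2n}_{loc}$, to a divergence free field $Y'$ with $DY'\in L^{2n}$.

The form $(Lv^\lambda)^\flat-m_\lambda$ is closed. Divide its components by $\lambda$ and evaluate them at $x/\lambda$. The lower order terms of $L$ contribute $O(\|v^\lambda\|_{C^1}/\lambda)$, so in the limit $-\alpha^2G\Delta_GY'-\beta$ is closed. With $Y$ as in \eqref{flat}, the form $G\Delta_G(Y'-Y)$ is closed and coclosed for the flat metric $G$, hence harmonic. Thus $D(Y'-Y)$ is biharmonic and lies in $L^{2n}$, so it vanishes.
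\end{proof}

For a continuous path $G(t)$, $0\le t\le T$, of positive definite matrices, put
\begin{equation}\label{field}
\mathcal X_\beta(G)(t):=G(t)H(t)+H(t)^{\top}G(t),\qquad H(t):=\int_0^tN_\beta(G(t'))\,dt' .
\end{equation}
Paths are measured in the supremum norm $\|\cdot\|_\infty$. The point of the next lemma is that $C_\beta$ does not depend on $\ell$, and that higher norms of $\bar u$ affect only how large $\lambda$ must be.

\begin{lemma}[One step]\label{step}
Given $\beta$, there is a constant $C_\beta$, and for every $\ell>0$ there are $\eps_0,C>0$, with the following property. Let $\bar u$ be a smooth solution on $[0,T]$ with $\sup_t\|\bar u\|_{C^1}\le\ell$, let $\bar G=G[\bar u]$, and let $0<\eps\le\eps_0$. For all sufficiently large $\lambda$, the solution $u$ with initial value $\bar u(0)+\eps\St m_\lambda$ exists on $[0,T]$ and satisfies
\begin{align}
\sup_t\|u-\bar u\|_{C^1}&\le C_\beta\,\eps\,\|\bar G^{-1}\|_\infty^{1/2},\label{stepLip}\\
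\|G[u]-\bar G-\eps\mathcal X_\beta(\bar G)\|_\infty&\le C\eps^2.\label{stepG}
\end{align}
As $\lambda\to\infty$, its particle map $\eta_t$ converges uniformly to the particle map $\bar\eta_t$ of $\bar u$.
\end{lemma}

\begin{proof}
Constants $C$ and the symbol $O$ may depend on $M,\alpha,T,\beta,\ell$, but not otherwise on $\bar u$. The symbol $o(1)$ refers to $\lambda\to\infty$ with $\bar u$ and $\eps$ fixed, uniformly in $t$.

\emph{Existence.} Let $z=u-\bar u$. Consider the largest subinterval of $[0,T]$ starting at $0$ on which $u$ exists and $\|z\|_{C^1}\le1$. For small $\eps_0$ it is nontrivial, by \eqref{concentrated}. On it $|T\eta_t^{\pm1}|\le e^{(\ell+1)T}$. With $\bar m_0=(L\bar u(0))^\flat$, formula \eqref{momentum} gives
\[
z=z'+z'',\qquad z':=\eps\St(\eta_{t*}m_\lambda),\qquad z'':=\St(\eta_{t*}\bar m_0)-\bar u .
\]
Let $\Theta$ be the supremum of $|(T_x\eta_t)^{-1}|$ for $t$ in the interval and $x\in\operatorname{supp}m_\lambda$. Since $\eta_t$ preserves volume, \eqref{concentrated} gives $\|z'\|_{C^0}=o(1)$ and $\|z'\|_{C^1}\le C'_\beta\Theta\eps$, with $C'_\beta$ independent of $\ell$. By \eqref{stability} and \eqref{concentrated}, $\|z\|_1=o(1)$. So $z''\to0$ in $L^2$. By \eqref{stokes}, $z''$ is bounded in $W^{2,2n}$ independently of $\lambda$, and therefore $\|z''\|_{C^1}=o(1)$. We conclude that
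\begin{equation}\label{zbound}
\|z\|_{C^0}=o(1),\qquad\|z\|_{C^1}\le C'_\beta\Theta\eps+o(1).
\end{equation}
Since $\Theta\le e^{(\ell+1)T}$, the last bound is below $1/2$ if $\eps_0$ is small and $\lambda$ is large. By Lemma \ref{smooth}, the interval is all of $[0,T]$.

\emph{The relative flow.} The map $\zeta_t=\bar\eta_t^{-1}\circ\eta_t$ is the flow of $Z=\bar\eta_t^*z$. For any vector field $y$,
\begin{equation}\label{pullback}
\|\bar\eta_t^*y\|_{C^1}\le C\|y\|_{C^1}+C(\bar u)\|y\|_{C^0},
\end{equation}
because second derivatives of $\bar\eta_t$ multiply only $y$ itself. So $\|Z\|_{C^0}=o(1)$, and $\|Z\|_{C^1}\le C\eps$ for large $\lambda$. Hence $\zeta_t$ tends uniformly to the identity, and $|D\zeta_t-I|\le C\eps$ on a fixed ball around $x_0$. After decreasing $\eps_0$, this gives $\Theta\le2\|\bar G^{-1}\|_\infty^{1/2}$ for large $\lambda$. Now \eqref{zbound} yields \eqref{stepLip} with $C_\beta=3C'_\beta$.

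\emph{The deformation.} Put $c_t=\zeta_t(0)=o(1)$ and $\widetilde m(x)=m_\lambda(x-c_t)$. At the point $\zeta_t(x)$, the forms $\zeta_{t*}m_\lambda$ and $\widetilde m$ have components
\[
(D\zeta_t(x)^{\top})^{-1}m_\lambda(x)\qquad\text{and}\qquad m_\lambda(\zeta_t(x)-c_t).
\]
We have $|\zeta_t(x)-c_t-x|\le C\eps|x|$. So both vanish unless $|x|\le C/\lambda$, and they differ by at most $C\eps\lambda$. By \eqref{concentrated} and \eqref{pullback},
\[
\|Z-\eps\,\bar\eta_t^*\St(\bar\eta_{t*}\widetilde m)\|_{C^1}\le C\eps^2+o(1).
\]
Apply Lemma \ref{blowup} to the parametrizations $x\mapsto\bar\eta_t(c_t+x)$, along arbitrary convergent sequences of times. We obtain
\[
DZ(t,c_t)=\eps N_\beta(\bar G(t))+O(\eps^2)+o(1).
\]
Since $\frac d{dt}D\zeta_t(0)=DZ(t,c_t)D\zeta_t(0)$, for large $\lambda$ we have
\[
D\zeta_t(0)=I+\eps\int_0^tN_\beta(\bar G(t'))\,dt'+O(\eps^2).
\]
Finally, $G[u](t)=D\zeta_t(0)^{\top}\big(\bar G(t)+o(1)\big)D\zeta_t(0)$, which gives \eqref{stepG}.
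\end{proof}

\begin{theorem}[Large deformation]\label{deformation}
Let $\bar u$ be a smooth solution on $[0,T]$. There are smooth solutions $u_j$ on $[0,T]$, whose particle maps converge uniformly to that of $\bar u$, such that
\[
\|u_j(0)-\bar u(0)\|_{s_c}\to0\qquad\text{and}\qquad|G[u_j](T)|\to\infty .
\]
\end{theorem}

\begin{proof}
\emph{A solvable model.} Take $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$, and let
\[
\beta_R:=\alpha^2\chi(x/R)\sin(x^1)\,dx^2 .
\]
As $R\to\infty$, the Fourier transform of $\beta_R$ concentrates at $\pm e_1$ with rapidly decreasing tails. Hence, locally uniformly in $G$,
\[
N_{\beta_R}(G)\longrightarrow N_*(G):=b(G)\,e_1^{\top},\qquad b(G):=P_G(e_1)e_2 .
\]
Let $G'$ be the block of $G$ obtained by deleting the first row and column. The vector $b'=(G^{-1})^{11}b(G)$ satisfies $e_1\cdot b'=0$ and $Gb'-e_2\in\R e_1$. Since $(G^{-1})^{11}=\det G'/\det G$, we get
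\[
b(G)=\frac{\det G}{\det G'}\,(G')^{-1}e_2\in e_1^\perp,\qquad e_2\cdot b(G)>0 .
\]
Define $\mathcal X_*$ by \eqref{field} with $N_*$ in place of $N_\beta$. Let $G_0=G[\bar u]$ and, for $\tau\ge0$,
\[
a(t):=\int_0^tb(G_0(t'))\,dt',\qquad S_\tau(t):=I+\tau a(t)e_1^{\top},\qquad G_\tau:=S_\tau^{\top}G_0S_\tau .
\]
The shear $S_\tau$ has determinant one and is the identity on $e_1^\perp$. So $G_\tau'=G_0'$ and $b(G_\tau)=b(G_0)$. Since $\partial_\tau S_\tau=S_\tau ae_1^{\top}$, it follows that
\begin{equation}\label{model}
\partial_\tau G_\tau=\mathcal X_*(G_\tau).
\end{equation}
As $a(T)\ne0$, we have $|G_\tau(T)|\to\infty$ when $\tau\to\infty$.

\emph{Choice of constants.} Fix $\tau_1>0$. Choose $0<d\le1$ so that the closed $d$-neighborhood $\mathcal O$, in the symmetric matrices, of $\{G_\tau(t)\mid0\le\tau\le\tau_1,\ 0\le t\le T\}$ consists of positive definite matrices. Let $\Lambda$ be a Lipschitz constant of $\mathcal X_*$ on paths with values in $\mathcal O$. Choose $\gamma>0$ with $2\gamma\tau_1e^{\Lambda\tau_1}\le d$. Then fix $\beta=\beta_R$ so that $\|\mathcal X_\beta(G)-\mathcal X_*(G)\|_\infty\le\gamma$ on all such paths. Put
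\[
C_1:=C_\beta\max_{G\in\mathcal O}|G^{-1}|^{1/2},\qquad\ell_0:=\sup_t\|\bar u\|_{C^1},\qquad\ell:=\ell_0+C_1\tau_1 .
\]
Lemma \ref{step} will be used with this $\beta$ and this $\ell$. Last, let $J$ be a large integer and $\eps=\tau_1/J\le\eps_0$.

\emph{Iteration.} Starting from $u^0=\bar u$, we construct smooth solutions $u^i$ on $[0,T]$, $0\le i\le J$, with $u^{i+1}(0)=u^i(0)+\eps\St m_{\lambda_i}$ and
\begin{equation}\label{induction}
\sup_t\|u^i\|_{C^1}\le\ell_0+C_1i\eps,\qquad
E_i:=\|G[u^i]-G_{i\eps}\|_\infty\le2\gamma i\eps\,e^{\Lambda i\eps}.
\end{equation}
Suppose \eqref{induction} holds for some $i<J$. Then $E_i\le d$, so $G[u^i]$ takes values in $\mathcal O$. Lemma \ref{step} applies to $u^i$ if $\lambda_i$ is large, and \eqref{stepLip} gives the first bound for $i+1$. By \eqref{stepG}, \eqref{model}, and Taylor's formula for $G_\tau$,
\[
E_{i+1}\le(1+\Lambda\eps)E_i+\gamma\eps+C_2\eps^2,
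\]
where $C_2$ does not depend on $i$ or $J$. If $J$ is so large that $C_2\eps\le\gamma$, the second bound follows. In the end
\[
|G[u^J](T)|\ge|G_{\tau_1}(T)|-1 .
\]

By \eqref{stokes} and scaling, $\|\St m_\lambda\|_{s_c}\le C\|m_\lambda\|_{H^{n/2-1}}\le C_3$ for all large $\lambda$. By \eqref{concentrated}, $\St m_\lambda\to0$ in $\V^1$, hence weakly in the Hilbert space $\V^{s_c}$. So at each step we may take $\lambda_i$ so large that also
\[
\|u^{i+1}(0)-\bar u(0)\|_{s_c}^2\le\|u^i(0)-\bar u(0)\|_{s_c}^2+2C_3^2\eps^2,
\]
and that the particle map moves by at most $J^{-2}$. Then $\|u^J(0)-\bar u(0)\|^2_{s_c}\le2C_3^2\tau_1^2/J$, and the particle map of $u^J$ is within $1/J$ of that of $\bar u$. To obtain $u_j$, take $\tau_1=j$ and then $J$ sufficiently large.
\end{proof}

\section{The case of non-admissible exponents}

For $s\le s_c$ there is no flow on $\V^s$ to start from. We therefore formulate the property in question by means of smooth solutions.

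\begin{definition}\label{canonical}
Let $s\ge1$, $r\in\R$, and let $U\subset\V^s$ be open. The time $t$ map is {\bfi canonical of type $(s,r)$ on $U$\/} if the following hold.\\
$(1)$ The form $\omega$ extends continuously to $\V^s\times\V^r\times\V^r$.\\
$(2)$ There is a map $\tF_t:U\to\V^s$ that equals the time $t$ map at each smooth element of $U$ whose smooth solution exists up to time $t$, and such that $f\circ\tF_t\in\K_r(U)$ for all $f\in\K_r(\V^s)$.\\
$(3)$ Identity \eqref{poisson} holds on $U$ for all $f_1,f_2\in\K_r(\V^s)$.
\end{definition}

The obstructions below come from the linear functions $f_\phi(u)=\langle u,\phi\rangle_1$ alone. If $\phi\in\V^r$ and $r+s\ge2$, then $f_\phi\in\K_r(\V^s)$. Since $-u(-t)$ is a solution whenever $u(t)$ is, it is enough to treat a time $T>0$.

\begin{proposition}\label{rlarge}
If $r>s>s_c$, the time $T$ map is not canonical of type $(s,r)$ on any neighborhood of $0$.
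\end{proposition}

\begin{proof}
Choose $\phi\in\V^\infty$ equal to $x^1\partial_1-x^2\partial_2$ near $x_0$. By \eqref{quadratic}, $Q(z):=\langle z,[z,\phi]\rangle_1$ is a bounded quadratic form on $\V^1$. Let $v_\lambda$ be the packet \eqref{packet} with $\xi=e_1$, $b=e_2$. The leading part of $\nabla v_\lambda$ is a multiple of $e_2e_1^{\top}$, and the commutator of $\nabla\phi(x_0)$ with this matrix is $-2e_2e_1^{\top}$. So, by \eqref{quadratic}, if $\chi$ has small support near $x_0$ and $\lambda$ is large, then $Q(v_\lambda)\le-\|v_\lambda\|_1^2$.

Let $u_0=\eps\lambda^{-s}v_\lambda$, so that $\|u_0\|_s\le C\eps$. For small $\eps$ the solution exists on $[0,T]$, and $\sup_t\|u(t)\|_s\to0$ as $\eps\to0$, uniformly in $\lambda$. The energy is conserved, and $\|\partial_tu\|_1\le C\|u\|_s\|u\|_1$ by \eqref{Kdef} with $\rho=1$. So $\|u(t)-u_0\|_1/\|u_0\|_1$ is uniformly small, and we can fix $\eps$ such that, for all large $\lambda$,
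\[
|f_\phi(\tF_T(u_0))-f_\phi(u_0)|=\Big|\int_0^TQ(u(t))\,dt\Big|\ge\frac T2\|u_0\|_1^2\ge c\,\eps^2\lambda^{2-2s}.
\]
Suppose $f_\phi\circ\tF_T$ is of class $\K_r$ near $0$. Its functional derivative is then bounded in $\V^r$ on a ball around $0$, and we may take $\eps$ so small that $u_0$ lies in this ball. Integrating along the segment from $0$ to $u_0$ bounds the left hand side by $C\|u_0\|_{2-r}\le C\eps\lambda^{2-r-s}$. As $r>s$, this is a contradiction for large $\lambda$.
\end{proof}

\begin{proposition}\label{ssmall}
Let $1\le s\le s_c$, $r\in\R$, and let $\bar u$ be any smooth solution on $[0,T]$. The time $T$ map is not canonical of type $(s,r)$ on any neighborhood of $\bar u(0)$.
\end{proposition}

\begin{proof}
Suppose it is. Proposition \ref{unbounded} gives $s+2r\ge s_c+2$, so $r\ge1$. Let $u_j$ be the solutions of Theorem \ref{deformation}, and put $A_j:=W_T(u_j(0))^{-1}$. Each $A_j$ is bounded on $\V^r$, by Proposition \ref{cocycle} applied with a large first exponent. For $\phi\in\V^r$ and large $j$, identity \eqref{Wdual} shows that
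\[
\delta(f_\phi\circ\tF_T)(u_j(0))=A_j\phi .
\]
The left hand side converges in $\V^r$, since $u_j(0)\to\bar u(0)$ in $\V^s$. By the uniform boundedness principle, the norms of the $A_j$ on $\V^r$ are bounded.

Fix a large $j$, and write $u=u_j$, with particle map $\eta_t$. Let $v_\lambda$ be a packet \eqref{packet}, and let $y$ solve the equation in \eqref{ode} with $y(T)=v_\lambda$. Then $y(0)=A_j(\eta_{T*}v_\lambda)$. Since $u$ is smooth, $K_uv=-\St(\mathbf i_vdm)$ satisfies $\|K_uv\|_{H^{r+1}}\le C_j\|v\|_{H^{r-1}}$. Gronwall's inequality gives $\|y(t)\|_{H^{r-1}}\le C_j\lambda^{r-1}$, and then $\|y(0)-v_\lambda\|_{H^r}\le C_j\lambda^{r-1}$. Therefore
\[
\|v_\lambda\|_{H^r}\le C\|\eta_{T*}v_\lambda\|_{H^r}+C_j\lambda^{r-1}.
\]
Here $C$ is independent of $j$, and of $\chi$ supported near $x_0$. Indeed, the particle maps converge uniformly, so the supports stay in a fixed compact subset of the interior, and Lemma \ref{spaces}(3) applies.

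Let $\lambda\to\infty$ and then concentrate $\chi$ at $x_0$. With $G=G[u_j](T)$, formula \eqref{symbol} gives
\[
1\le C^2\,(b\cdot Gb)\,(\xi\cdot G^{-1}\xi)^r .
\]
Take for $b$ and $\xi$ eigenvectors of the smallest and the largest eigenvalue of $G$. Since $\det G=1$, we get $|G[u_j](T)|^r\le C^2$. This contradicts Theorem \ref{deformation}.
\end{proof}

\begin{theorem}[The exact range]\label{main}
Let $s\ge1$, $r\in\R$, and $t\ne0$. For Dirichlet, Neumann, and mixed boundary conditions, the following are equivalent.\\
$(1)$ The pair $(s,r)$ is admissible, that is, \eqref{condA} and \eqref{condB} hold.\\
$(2)$ The time $t$ map of the LAE-$\alpha$ equation is canonical of type $(s,r)$ on some neighborhood of $0$ in $\V^s$.\\
$(3)$ We have $s>s_c$, and the time $t$ map is canonical of type $(s,r)$ on its whole domain $U^s_t$.
\end{theorem}

\begin{proof}
Proposition \ref{bounded} and Theorem \ref{positive} show that (1) implies (3), and (3) implies (2) because $0\in U^s_t$. Assume (2). Then \eqref{condB} holds by Proposition \ref{unbounded}, $s>s_c$ by Proposition \ref{ssmall} with $\bar u=0$, and $r\le s$ by Proposition \ref{rlarge}.
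\end{proof}

We end by showing that for $2\le s\le s_c$ the time $T$ map is not continuous, so that the failure there is not caused by our choice of functions.

\begin{corollary}[Norm inflation]\label{inflation}
Let $2\le s\le s_c$, let $\bar u$ be a smooth solution on $[0,T]$, and let $\kappa>0$. There is a smooth solution $u$ on $[0,T]$ with
\[
\|u(0)-\bar u(0)\|_s<\kappa\qquad\text{and}\qquad\|u(T)\|_s>1/\kappa .
\]
\end{corollary}

\begin{proof}
Let $u_j$ be as in Theorem \ref{deformation}, with particle map $\eta^j_t$, and put $G=G[u_j](T)$. Let $v_\lambda$ be a packet \eqref{packet} with $\int\chi^2=1$, and let $u$ be the solution with
\[
u(0)=u_j(0)+\eps\lambda^{-s}v_\lambda .
\]
By \eqref{symbol} we can fix $\eps>0$, independent of $j$ and $\chi$, so that $\|u(0)-u_j(0)\|_s<\kappa/2$ for large $\lambda$. Since $s\ge2$, $Lu(0)$ is bounded in $L^\infty$ as $\lambda\to\infty$. Let $z=u-u_j$. As long as $\|z\|_{C^1}\le1$, formula \eqref{momentum} bounds $z$ in $W^{2,2n}$, and \eqref{stability} gives $\|z\|_1=O(\lambda^{1-s})$. So $z\to0$ in $C^1$. Hence $u$ exists on $[0,T]$ for large $\lambda$, and its particle map $\eta_t$ tends to $\eta^j_t$ in $C^1$.

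Put $\psi(t)=\eta^j_{t*}v_\lambda$. We claim that, with $C$ independent of $j$ and $\chi$,
\begin{equation}\label{lower}
\eps\lambda^{-s}\|v_\lambda\|_1^2\le C\|u(T)\|_s\|\psi(T)\|_{H^{2-s}}+o(\lambda^{2-s}).
\end{equation}
The pairing $\langle u_j(t),\psi(t)\rangle_1$ decreases faster than any power of $\lambda$. If $s=2$, the claim follows from $\langle u(0),v_\lambda\rangle_1=\langle Lu(T),\eta_{T*}v_\lambda\rangle_0$ and $\|\eta_{T*}v_\lambda\|_{L^2}=\|\psi(T)\|_{L^2}+o(1)$. If $s>2$, then \eqref{difference}, \eqref{omega}, and \eqref{quadratic} give
\[
\frac d{dt}\langle z,\psi\rangle_1=\omega_{u_j}(z,\psi)+\langle z,[z,\psi]\rangle_1=O(\lambda^{1-s}+\lambda^{4-2s})=o(\lambda^{2-s}),
\]
and the claim follows by integration and Lemma \ref{spaces}(3).

If the support of $\chi$ is small enough, \eqref{lower} and \eqref{symbol} yield
\[
\liminf_{\lambda\to\infty}\|u(T)\|_s^2\ge c\,\eps^2\,(b\cdot Gb)^{-1}(\xi\cdot G^{-1}\xi)^{s-2},
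\]
with $c$ independent of $j$. Let $\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $G$. Their product is one, and $\gamma_n\to\infty$ as $j\to\infty$. If $n=2$, then $s=2$, and the right hand side can be made equal to $c\eps^2\gamma_2$. If $n\ge3$, let $b,\xi$ be eigenvectors of $\gamma_1,\gamma_2$, in either order. The product of the two resulting bounds is $c^2\eps^4(\gamma_1\gamma_2)^{1-s}$, and $\gamma_1\gamma_2\le\gamma_n^{-2/(n-1)}$. So in each case the best bound tends to infinity with $j$. Take $j$ large, and then $\lambda$ large.
\end{proof}

\end{document}
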